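\documentclass[12pt, reqno]{amsart}
\usepackage{amsfonts, amsmath, amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue, urlcolor=blue]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\arxiv}[1]{\href{http://arxiv.org/abs/#1}{{\tt arXiv:#1}}}

\begin{document}

\title{Clustering of Jack polynomials from the binomial series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Berkesch Zamaere, Griffeth, and Sam on the order to which Jack polynomials at parameter $\alpha=-(k+1)/(r-1)$ vanish when their variables collide in clusters. This theorem contains the clustering conjectures of Bernevig and Haldane. The branching rule places the Jack polynomial in the ideal generated by the coefficients of high degree of the series $\prod_i(1-x_it)^{-1/\alpha}$, and near a cluster this series agrees with a polynomial to exactly the required order. The proof uses only textbook properties of symmetric Jack polynomials, and it also applies to clusters of unequal sizes.
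\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

This paper gives an elementary proof of the clustering properties of Jack polynomials at a negative rational parameter. Bernevig and Haldane conjectured such properties in their work on fractional quantum Hall states \cite{BeHa1,BeHa2}. Berkesch Zamaere, Griffeth, and Sam proved them, in a more general form, by means of the rational Cherednik algebra \cite{BGS}.

Throughout, $m \geq 2$ and $\ell \geq 1$ are coprime integers; in the notation of the papers just cited, $m=k+1$ and $\ell=r-1$. We fix positive integers $s$ and $n$ with $sm \leq n$, and put
\[
\alpha_0:=-m/\ell, \qquad a:=n-sm.
\]
Thus $a$ variables are left over once $s$ clusters of size $m$ have been formed. We write $P_\lambda$ for the monic Jack polynomial, whose coefficients are rational functions of the parameter $\alpha$. The following is \cite[Theorem 1.1]{BGS}.

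\begin{theorem}
\label{thm:intro}
Let $\lambda=(\lambda_1 \geq \dots \geq \lambda_n \geq 0)$ be a partition that satisfies, for $i \geq 1$,
\begin{align}
\lambda_i-\lambda_{i+m-1} &\geq \ell+1 && \text{if $i \leq a-m+2$,} \label{eq:A}\\
\lambda_i-\lambda_{i+m-1} &\geq s\ell+1 && \text{if $a-m+2<i \leq a+1$,} \label{eq:B}\\
\lambda_i-\lambda_{i+m} &\leq \ell && \text{if $a+1<i \leq n-m$.} \label{eq:C}
\end{align}
Then $P_\lambda(x_1,\dots,x_n)$ has no pole at $\alpha=\alpha_0$. At this value of $\alpha$, for every factorization $s=pd$ into positive integers, the product $\prod_{i=sm}^n (x_i-z)^{d\ell+1}$ divides
\[
P_\lambda(\underbrace{z_1,\dots,z_1}_{dm},\dots,\underbrace{z_{p-1},\dots,z_{p-1}}_{dm},\underbrace{z,\dots,z}_{dm-1},x_{sm},\dots,x_n).
\]
\end{theorem}

For instance, let $m=2$, $\ell=1$, $s=2$, and $n=5$. At $\alpha=-2$, the theorem says that $P_{(5,3)}(z_1,z_1,z,x_4,x_5)$ is divisible by $(x_4-z)^2(x_5-z)^2$, and that $P_{(5,3)}(z,z,z,x_4,x_5)$ is divisible by $(x_4-z)^3(x_5-z)^3$.

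Our argument gives a stronger statement at no extra cost. For $B \subseteq \{1,\dots,n\}$, let $\fp_B \subseteq \CC[x_1,\dots,x_n]$ be the ideal generated by the differences $x_i-x_j$ with $i,j \in B$.

\begin{theorem}
\label{thm:main}
Let $\lambda$ satisfy \eqref{eq:A}--\eqref{eq:C}. Write $s=d_1+\dots+d_p$ with each $d_b \geq 1$, and let $B_1,\dots,B_p$ be disjoint subsets of $\{1,\dots,n\}$ with $|B_b|=d_bm$. Then $P_\lambda(x_1,\dots,x_n)$ has no pole at $\alpha=\alpha_0$, and its value there belongs to
\[
\fp_{B_1}^{d_1\ell+1}+\dots+\fp_{B_p}^{d_p\ell+1}.
\]
\end{theorem}

The proof rests on the power series
\[
\prod_i (1-x_it)^{\ell/m},
\]
where the product runs over the $sm$ clustered variables. When $dm$ of the variables equal $z$, they contribute the polynomial $(1-zt)^{d\ell}$. When they are only close to $z$, the binomial series shows that their contribution is still a polynomial of degree at most $d\ell$, up to an error of order $d\ell+1$. Hence the coefficients of $t^j$ with $j>s\ell$ have the clustering property. The branching rule shows that $P_\lambda$ lies in the ideal generated by these coefficients whenever $\lambda_{a+1}>s\ell$. The remaining hypotheses on $\lambda$ serve only to exclude poles.

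The proof in \cite{BGS} draws on the finite dimensional representations of the Cherednik algebra, the Etingof--Stoica classification of the submodules of its polynomial representation \cite{EtSt}, Dunkl's singular polynomials, and a recursion for non-symmetric Jack polynomials. A further induction argument is needed there for $d>1$. None of these is used here. Our only inputs are four standard facts from Macdonald's book, valid for generic $\alpha$, which we list in Section~\ref{sec:prelim}. We do not revisit the results of \cite{BGS} on non-symmetric polynomials, on arbitrary elements of Cherednik submodules, or on free resolutions.

Each of our steps has a precedent. For $s=1$, Feigin, Jimbo, Miwa, and Mukhin proved the absence of poles and the vanishing on a cluster, without the order \cite{FJMM1}; Section~\ref{sec:poles} builds on their method. Their wheel condition \cite{FJMM2} is the counterpart of the case $s=1$ for Macdonald polynomials. Our use of the branching rule is adapted from Sergeev and Veselov's proof that super-Jack polynomials vanish outside a fat hook \cite[Theorem 2]{SeVe}, a theorem whose statement excludes negative rational parameters. The link with coincident root loci is noted there, and it is developed for two double roots in \cite{KMSV}. The series above was used by Dunkl to construct singular polynomials \cite{Dun}, and Gorsky studied the ideal generated by its high coefficients in the case of $m$ variables \cite{Gor}. Finally, for special partitions of staircase type, exact factorizations are known by other methods \cite{BaFo,DuLu,CDL}. What we add is the observation that the hook argument and a Taylor expansion of this series together give the order of vanishing, for all $\lambda$, $s$, and $d$ at once.

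\subsection*{Outline.}
Section~\ref{sec:prelim} recalls the facts that we need and expands the series near a cluster. Section~\ref{sec:poles} excludes poles. Theorems~\ref{thm:main} and~\ref{thm:intro} are proved in Section~\ref{sec:clustering}.

\section{Symmetric functions and clusters}
\label{sec:prelim}

\begin{notation}
We write $\lambda'$ for the conjugate of a partition $\lambda$, and $\leq$ for the dominance order. A \emph{box} of $\lambda$ is a pair $(i,j)$ with $1 \leq j \leq \lambda_i$. Symmetric functions have coefficients in $\CC(\alpha)$, and $M_\lambda$ is the monomial symmetric function. A polynomial or symmetric function is \emph{regular} if none of its monomial coefficients has a pole at $\alpha_0$. Define $g_j$ and $g_\nu$ by
\[
\sum_{j \geq 0} g_j(x)\,t^j=\prod_i (1-x_it)^{-1/\alpha}, \qquad g_\nu:=g_{\nu_1}g_{\nu_2}\cdots.
\]
These are regular, since their coefficients are polynomials in $1/\alpha$.
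\end{notation}

The Jack scalar product is given on power sums by $\la p_\lambda,p_\mu \ra=\delta_{\lambda\mu}z_\lambda\alpha^{\lambda'_1}$, where $z_\lambda$ is the order of the centralizer of a permutation of cycle type $\lambda$. In particular, $\la M_\lambda,M_\mu \ra \in \QQ[\alpha]$. The \emph{Jack symmetric functions} $P_\lambda$ form the orthogonal basis such that $P_\lambda-M_\lambda$ is a linear combination of the $M_\mu$ with $\mu<\lambda$. Setting all but finitely many variables to zero gives the Jack polynomials.

We use the following facts from \cite[Chapter VI]{Mac}. The first three are stated there for Macdonald polynomials, and are carried over to the Jack case in \cite[VI.10]{Mac}.

\begin{itemize}
\item[(J1)] The bases $g_\nu$ and $M_\nu$ are dual: $\la g_\mu,M_\nu \ra=\delta_{\mu\nu}$ \cite[VI.2]{Mac}.

\item[(J2)] For $y=(y_1,\dots,y_a)$, we have $P_\lambda(x,y)=\sum_\mu P_\mu(x)P_{\lambda/\mu}(y)$, where $P_{\lambda/\mu}(y)=0$ unless $0 \leq \lambda'_j-\mu'_j \leq a$ for all $j$ \cite[VI, (7.9$'$) and (7.15)]{Mac}.

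\item[(J3)] In $n$ variables, $P_{(\lambda_1+1,\dots,\lambda_n+1)}=x_1\cdots x_n\,P_{(\lambda_1,\dots,\lambda_n)}$ \cite[VI, (4.17)]{Mac}.

\item[(J4)] In $N$ variables, the Sekiguchi operator $D(u)$ satisfies
\[
D(u)M_\mu=\sum_{\nu \leq \mu}E_{\mu\nu}M_\nu \qquad \text{and} \qquad D(u)P_\mu=E_{\mu\mu}P_\mu,
\]
where $E_{\mu\nu} \in \QQ[u,1/\alpha]$ and $E_{\mu\mu}=\prod_{i=1}^N \bigl(u+\mu_i+(N-i)/\alpha\bigr)$. See \cite[VI.3, Example 3 and VI.4, Example 2]{Mac}, or \cite[Section 2.1]{FJMM1} for this normalization.
\end{itemize}

The exponent $d\ell+1$ in our theorems comes from the next lemma.

\begin{lemma}
\label{lem:cluster}
Suppose $|B|=dm$. Modulo $\fp_B^{d\ell+1}$, the power series $\prod_{i \in B}(1-x_it)^{\ell/m}$ is a polynomial in $t$ of degree at most $d\ell$.
\end{lemma}

\begin{proof}
Let $z$ be the mean of the $x_i$ with $i \in B$, and write $x_B-z$ for the list of differences $x_i-z$. Since
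\[
1-x_it=(1-zt)\Bigl(1-(x_i-z)\frac{t}{1-zt}\Bigr),
\]
the definition of $g_j$ at $\alpha=\alpha_0$ gives
\begin{equation}
\label{eq:binomial}
\prod_{i \in B}(1-x_it)^{\ell/m}=\sum_{j \geq 0} g_j(x_B-z)\,t^j(1-zt)^{d\ell-j}.
\end{equation}
The terms with $j \leq d\ell$ are polynomials in $t$ of degree at most $d\ell$. The others vanish modulo $\fp_B^{d\ell+1}$, because $g_j$ is homogeneous of degree $j$ and so $g_j(x_B-z) \in \fp_B^j$.
\end{proof}

\section{Poles of Jack symmetric functions}
\label{sec:poles}

In this section $P_\lambda$ is a symmetric function in infinitely many variables. The first lemma is a well-known consequence of the integrality of the Jack functions $J_\lambda$ \cite{LaVi,KnSa}. We prove it directly, so as not to depend on that theorem. The first paragraph of the proof is \cite[Lemma 2.4]{FJMM1}, and the second is in the spirit of the weighted boundary paths of \cite{LoWa}.

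\begin{lemma}
\label{lem:pole}
If $P_\lambda$ is not regular, then some box $(i,j)$ of $\lambda$ satisfies
\begin{equation}
\label{eq:hook}
m(\lambda_i-j)=\ell(\lambda'_j-i+1).
\end{equation}
\end{lemma}

\begin{proof}
Write $P_\lambda=\sum_\mu b_\mu M_\mu$, and choose $\nu$ maximal such that $b_\nu$ has a pole at $\alpha_0$. Then $\nu<\lambda$. By (J4) with $N=|\lambda|$, the expression $(E_{\lambda\lambda}-E_{\nu\nu})b_\nu=\sum_{\mu>\nu}b_\mu E_{\mu\nu}$ is regular. Hence $E_{\lambda\lambda}=E_{\nu\nu}$ at $\alpha=\alpha_0$, as polynomials in $u$. Comparing roots, we see that the multisets $\{\ell i+m\lambda_i\}_{1 \leq i \leq N}$ and $\{\ell i+m\nu_i\}_{1 \leq i \leq N}$ coincide.

For a partition $\mu$ of $N$, let $W_\mu$ be the sum of $T^{\ell i+mj}$ over its boxes $(i,j)$, where $T$ is an indeterminate. Telescoping along rows and along columns gives
\[
(1-T^{-m})W_\mu=\sum_{i=1}^N \bigl(T^{\ell i+m\mu_i}-T^{\ell i}\bigr), \qquad
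(1-T^{-\ell})W_\mu=\sum_{j=1}^N \bigl(T^{\ell\mu'_j+mj}-T^{mj}\bigr).
\]
The first identity shows that $W_\lambda=W_\nu$. By the second, the multisets $\{\ell\lambda'_j+mj\}_{1 \leq j \leq N}$ and $\{\ell\nu'_j+mj\}_{1 \leq j \leq N}$ coincide. Let $i$ be the first row in which $\lambda$ and $\nu$ differ, so that $\nu_i<\lambda_i$. For $j>\lambda_i$ we have $\lambda'_j=\nu'_j$, so the two multisets still coincide when restricted to $j \leq \lambda_i$. Column $\lambda_i$ of $\nu$ has length $i-1$. Therefore $\ell(i-1)+m\lambda_i=\ell\lambda'_j+mj$ for some $1 \leq j \leq \lambda_i$, which is \eqref{eq:hook}.
\end{proof}

\begin{proposition}
\label{prop:regular}
If $\lambda$ satisfies \eqref{eq:A}--\eqref{eq:C} and $\lambda_n=0$, then $P_\lambda$ is regular.
\end{proposition}

\begin{proof}
Suppose that a box $(i,j)$ satisfies \eqref{eq:hook}. As $\ell$ and $m$ are coprime, there is an integer $h \geq 1$ with $\lambda'_j=i+hm-1$ and $j=\lambda_i-h\ell$. Since $\lambda_n=0$, we have $\lambda'_j<n$, that is, $i+hm \leq n$. The inequalities $\lambda_{i+hm-1} \geq j>\lambda_{i+hm}$ now read
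\begin{equation}
\label{eq:sandwich}
\lambda_i-\lambda_{i+hm-1} \leq h\ell<\lambda_i-\lambda_{i+hm}.
\end{equation}
If $i>a+1$, then summing \eqref{eq:C} over the rows $i,i+m,\dots,i+(h-1)m$ contradicts the second inequality.

If $i \leq a+1$, let $e \geq 0$ be the largest integer with $i+e(m-1) \leq a+1$. Move down from row $i$ in steps of $m-1$ rows. By \eqref{eq:A}, each of the first $e$ steps lowers the row length by more than $\ell$. By \eqref{eq:B}, the next step lowers it by more than $s\ell$. If $h \leq e$, the first $h$ steps lower it by more than $h\ell$. If $h>e$, the first $e+1$ steps lower it by more than $(e+s)\ell$. This is at least $h\ell$, because the maximality of $e$ gives
\[
i+hm \leq n=a+sm<i+(e+1)m+sm.
\]
In both cases we have taken at most $h$ steps, and so have not passed row $i+hm-1$. This contradicts the first inequality in \eqref{eq:sandwich}. Thus no box satisfies \eqref{eq:hook}, and Lemma~\ref{lem:pole} applies.
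\end{proof}

\section{Clustering of Jack polynomials}
\label{sec:clustering}

The individual terms in the branching rule (J2) may have poles at $\alpha_0$, even when their sum is regular. We avoid this difficulty by passing to the basis $g_\nu$ before specializing $\alpha$.

\begin{lemma}
\label{lem:ideal}
Suppose that the symmetric function $P_\lambda$ is regular and that $\lambda_{a+1} \geq 1$. Let $x$ be a finite list of variables, and let $y=(y_1,\dots,y_a)$. At $\alpha=\alpha_0$, the polynomial $P_\lambda(x,y)$ lies in the ideal of $\CC[x,y]$ generated by the $g_j(x)$ with $j \geq \lambda_{a+1}$.
\end{lemma}

\begin{proof}
At first, let $x$ be infinite and let $\alpha$ be an indeterminate. By (J1), there is a finite expansion
\begin{equation}
\label{eq:expansion}
P_\lambda(x,y)=\sum_\nu A_\nu(y)\,g_\nu(x), \qquad A_\nu(y)=\la P_\lambda(x,y),M_\nu(x) \ra,
\end{equation}
where the scalar product is taken in $x$. Each $A_\nu$ is regular, since $P_\lambda$ is regular and $\la M_\mu,M_\nu \ra \in \QQ[\alpha]$.

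By (J2), we have $A_\nu(y)=\sum_\mu \la P_\mu,M_\nu \ra P_{\lambda/\mu}(y)$. Consider a nonzero term of this sum. Column $\lambda_{a+1}$ of $\lambda$ has more than $a$ boxes, so the same column of $\mu$ is nonempty; that is, $\mu_1 \geq \lambda_{a+1}$. Moreover, $M_\nu$ is a linear combination of the $P_\kappa$ with $\kappa \leq \nu$, so orthogonality forces $\mu \leq \nu$. Hence $A_\nu=0$ unless $\nu_1 \geq \lambda_{a+1}$. Now put $\alpha=\alpha_0$ in \eqref{eq:expansion} and set the extra variables to zero. Each remaining term is a multiple of $g_{\nu_1}(x)$ with $\nu_1 \geq \lambda_{a+1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The hypotheses involve only differences of parts, so by (J3) we may assume that $\lambda_n=0$. Then $P_\lambda$ is regular by Proposition~\ref{prop:regular}, and \eqref{eq:B} with $i=a+1$ gives $\lambda_{a+1} \geq s\ell+1$.

Put $\alpha=\alpha_0$ and $I:=\sum_b \fp_{B_b}^{d_b\ell+1}$. Let $x$ consist of the $sm$ variables indexed by $B_1 \cup \dots \cup B_p$, and let $y$ consist of the other $a$ variables. By Lemma~\ref{lem:cluster}, the series
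\[
\sum_{j \geq 0} g_j(x)\,t^j=\prod_{b=1}^p \ \prod_{i \in B_b}(1-x_it)^{\ell/m}
\]
is, modulo $I$, a polynomial in $t$ of degree at most $d_1\ell+\dots+d_p\ell=s\ell$. Thus $g_j(x) \in I$ for every $j \geq s\ell+1$, and Lemma~\ref{lem:ideal} gives $P_\lambda \in I$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:intro}]
Fix $i$ with $sm \leq i \leq n$, and apply Theorem~\ref{thm:main} with all $d_b=d$. For $b<p$, let $B_b$ index the variables that are set equal to $z_b$. Let $B_p$ consist of $i$ and the indices of the $dm-1$ variables that are set equal to $z$. The specialization sends $\fp_{B_b}$ to zero for $b<p$, and it sends $\fp_{B_p}$ into the ideal $(x_i-z)$. So the specialized polynomial is divisible by $(x_i-z)^{d\ell+1}$. These powers are pairwise coprime as $i$ varies, so it is divisible by their product.
\end{proof}

We end with two complements, which are not needed for the proofs above.

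\begin{example}
The exponent in Theorem~\ref{thm:intro} cannot be raised, for any $m$, $\ell$, $s$, and $d$. Take $n=sm$ and $\lambda=(s\ell+1,0,\dots,0)$. Then $P_\lambda$ is a scalar multiple of $g_{s\ell+1}$, and the scalar is finite and nonzero at $\alpha_0$ because $\ell/m$ is not an integer. After the specialization, the generating series of the $g_j$ becomes
\[
\prod_{b<p}(1-z_bt)^{d\ell}\ \sum_{j \geq 0}\binom{\ell/m}{j}(z-x_n)^j\,t^j(1-zt)^{d\ell-j}.
\]
The coefficient of $(z-x_n)^{d\ell+1}t^{s\ell+1}$ is $\binom{\ell/m}{d\ell+1}\prod_{b<p}(z-z_b)^{d\ell}$, which is nonzero.
\end{example}

\begin{remark}
The same argument recovers the assertion in \cite[Section 3]{BGS} that $P_\lambda$ lies in a certain Cherednik submodule $I_{s,\ell,m}$. Let $I_{\ell,m}$ be the ideal, in the ring of polynomials in the differences of $m$ variables, that defines the finite dimensional irreducible representation of the rational Cherednik algebra of $S_m$ at parameter $\ell/m$. By definition, $I_{s,\ell,m}$ is the intersection, over all choices of $s$ disjoint sets of $m$ variables, of the ideals generated by the corresponding $s$ copies of $I_{\ell,m}$. For $|B|=m$, Gorsky shows that the coefficients $g_j(x_B-z)$ in \eqref{eq:binomial} with $j>\ell$ belong to $I_{\ell,m}$ \cite[Section 4]{Gor}. So Lemma~\ref{lem:cluster} with $d=1$ holds with $I_{\ell,m}$ in place of $\fp_B^{\ell+1}$, and the proof of Theorem~\ref{thm:main} then gives $P_\lambda \in I_{s,\ell,m}$.
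\end{remark}

\end{document}
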